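\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}

\title{Anti-Ramsey numbers of edge-disjoint rainbow\\ Hamilton cycles and perfect matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A subgraph of an edge-colored graph is \textit{rainbow} if no two of its edges have the same color. Let $c(n,t)$, respectively $m(n,t)$, be the largest number of colors that an edge-coloring of $K_n$ can use without containing $t$ edge-disjoint rainbow Hamilton cycles, respectively perfect matchings. Jahanbekam and West found $c(n,t)$ for $n\geq 8t-1$ and $m(n,t)$ for $n\geq 4t+10$. We determine both functions for every $t$, once $n$ exceeds an absolute constant. We show that $c(n,t)=\binom{n-1}{2}+t$ for $1\leq t\leq (n-1)/2$ and, for even $n$, that $m(n,t)=\binom{n-2}{2}+t$ for $2\leq t\leq n-2$. The second formula fails at the last value of $t$: we have $m(n,n-1)=\binom{n-2}{2}+n$, with a unique extremal coloring.
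\end{abstract}

\section{Introduction}

A subgraph of an edge-colored graph is \textit{rainbow} if its edges have pairwise distinct colors. The \textit{anti-Ramsey number} of a family $\cG$ of graphs, introduced by Erd\H{o}s, Simonovits and S\'os \cite{ESS}, is the largest number of colors with which $K_n$ can be edge-colored so that no member of $\cG$ appears as a rainbow subgraph. We refer to \cite{FMO} for a survey. Among spanning subgraphs, the answer for a Hamilton cycle is $\binom{n-1}{2}+1$, a case of the theorem of Montellano-Ballesteros and Neumann-Lara \cite{MN} on cycles. For a perfect matching and even $n\geq 14$, Haas and Young \cite{HY} proved that it is $\binom{n-3}{2}+2$.

Jahanbekam and West \cite{JW} asked for the largest number of colors in an edge-coloring of $K_n$ without $t$ edge-disjoint rainbow spanning subgraphs of a given type. They wrote $r(n,t)$, $c(n,t)$ and $m(n,t)$ for the answers for spanning trees, Hamilton cycles and perfect matchings. They determined $r(n,t)$ outside a window of $O(\sqrt t)$ values of $n$, and that window was closed by Lu and Wang \cite{LW}. For the other two functions they proved
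\begin{align*}
c(n,t)&=\binom{n-1}{2}+t \quad\mbox{ for } n\geq 8t-1,\\
m(n,t)&=\binom{n-2}{2}+t \quad\mbox{ for even } n\geq 4t+10 \mbox{ and } t\geq 2.
\end{align*}

The graph $K_n$ has $\lfloor (n-1)/2\rfloor$ edge-disjoint Hamilton cycles and, for even $n$, it has $n-1$ edge-disjoint perfect matchings. So each of these two results covers about a quarter of the relevant values of $t$. To our knowledge the remaining values have stayed open. In this paper, we determine all of them for large $n$.

\begin{theorem}\label{cycles}
There is an absolute constant $n_0$ such that for all $n\geq n_0$ and $t\geq 1$,
$$c(n,t)=\begin{cases}
\binom{n-1}{2}+t & \mbox{ if } t\leq (n-1)/2,\\
\binom{n}{2} & \mbox{ otherwise.}
\end{cases}$$
\end{theorem}

\begin{theorem}\label{matchings}
There is an absolute constant $n_0$ such that for all even $n\geq n_0$ and $t\geq 2$,
$$m(n,t)=\begin{cases}
\binom{n-2}{2}+t & \mbox{ if } t\leq n-2,\\
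\binom{n-2}{2}+n & \mbox{ if } t=n-1,\\
\binom{n}{2} & \mbox{ if } t\geq n.
\end{cases}$$
\end{theorem}

Both theorems reduce to statements about the largest possible $t$. The \textit{excess} of an edge-coloring of $K_n$ is $\binom n2$ minus the number of colors used.

\begin{theorem}\label{ham}
Let $n$ be sufficiently large and $T=\lfloor (n-1)/2\rfloor$. Every edge-coloring of $K_n$ with excess at most $n-2-T$ has $T$ edge-disjoint rainbow Hamilton cycles.
\end{theorem}

Call a coloring of $K_n$ \textit{exceptional} if only one color is repeated, and the edges of that color form the vertex-disjoint union of a star $K_{1,n-3}$ and a single edge. Such a coloring has excess $n-3$.

\begin{theorem}\label{fact}
Let $n$ be even and sufficiently large. An edge-coloring of $K_n$ with excess at most $n-3$ has a decomposition into $n-1$ rainbow perfect matchings if and only if it is not exceptional.
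\end{theorem}

When $n=2T+1$ and only one color is repeated, Theorem \ref{ham} says that any $T$ edges of $K_n$ can be placed in different cycles of a Hamilton decomposition. This was conjectured by Wu and proved, for all $T$, by Javadi and Miralaei \cite{JM}.

Our proofs first distribute the edges of the repeated colors among the future cycles or matchings, and then apply an extension theorem. This two-stage technique was used for spanning trees in \cite{LW, LMW}, where the extension step is a matroid problem. For Hamilton cycles we use instead Hilton's embedding method \cite{Hilton}, as do Javadi and Miralaei. For perfect matchings we need to complete a partial $1$-factorization in which a few vertices have all their edges prescribed. The completion theorems of Andersen and Hilton \cite{AH} and of Casselgren and Pham \cite{CP} do not allow such vertices, and we deduce what we need from a theorem on triangle decompositions \cite{BKLOT}.

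Section \ref{tools} contains the lower bounds and the extension lemmas. Theorems \ref{ham} and \ref{fact} are proved in Sections \ref{proof-ham} and \ref{proof-fact}, and Theorems \ref{cycles} and \ref{matchings} are deduced from them in Section \ref{derivation}.

\section{Notation and tools}\label{tools}

Let $V=V(K_n)$, and for $X\subseteq V$ let $K[X]$ be the complete graph on $X$. Given a coloring, a \textit{class} is the set of all edges of a color that is used at least twice. The excess equals $\sum(|\Gamma|-1)$, summed over all classes $\Gamma$. We write $G$ for the graph on $V$ formed by the edges of all classes. A class is \textit{large} if it has more than $100$ edges, and \textit{small} otherwise. If the large and the small classes contribute $\alpha$ and $\beta$ to the excess, then
\begin{equation}\label{eq:sizes}
\mbox{the large classes have at most } 1.01\alpha \mbox{ edges in total, and } |E(G)|\leq 1.01\alpha+2\beta .
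\end{equation}

We build decompositions by giving \textit{labels} to edges. The label of an edge names the cycle or matching that will contain it, and is unrelated to its color. A vertex \textit{sees} a label if some edge at the vertex has that label, and \textit{misses} it otherwise. Throughout, $n$ is large in terms of all constants, and $O(\cdot)$ may depend on those constants.

The first lemma gives the lower bounds. The bounds in (i) and (ii) are those of \cite{JW}.

\begin{lemma}\label{lower}
\begin{enumerate}[(i)]
\item If $1\leq t\leq (n-1)/2$, then $c(n,t)\geq\binom{n-1}{2}+t$.
\item If $n$ is even and $2\leq t\leq n-1$, then $m(n,t)\geq \binom{n-2}{2}+t$.
\item An exceptional coloring has no decomposition into rainbow perfect matchings.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), choose $t-1$ edges at a vertex $x$, give one color to the other edges at $x$, and repeat no other color. Every rainbow Hamilton cycle uses a chosen edge. For (ii), choose $t-1$ edges meeting $\{x,y\}$, one of which is $xy$, give one color to the other edges meeting $\{x,y\}$, and repeat no other color. Every rainbow perfect matching uses a chosen edge. For (iii), a perfect matching through the single edge must also contain an edge of the star.
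\end{proof}

\begin{lemma}\label{recolor}
Let $\cG$ be a family of graphs and $0\leq k<s$. If every coloring of $K_n$ with excess at most $d$ has $s$ edge-disjoint rainbow members of $\cG$, then every coloring with excess at most $d+k$ has $s-k$ of them.
\end{lemma}

\begin{proof}
Giving a new color to an edge of a class lowers the excess by one. Do this at most $k$ times to reach excess at most $d$, take $s$ rainbow members, and discard those that contain a recolored edge.
\end{proof}

We use two known theorems. The second one combines the work of Barber, K\"uhn, Lo, Osthus and Taylor with the fractional result of Bowditch and Dukes.

\begin{theorem}[Rado \cite{Rado}]\label{rado}
Let the ground set of a matroid be partitioned into sets $S_w$, and let $D(w)\geq 0$ be integers. Some independent set has exactly $D(w)$ elements in each $S_w$ if and only if $\bigcup_{w\in W}S_w$ has rank at least $\sum_{w\in W}D(w)$ for every set $W$ of indices.
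\end{theorem}

\begin{theorem}[\cite{BKLOT, BD}]\label{triangles}
There is $\gamma>0$ such that the following holds for all large $h$. Consider a tripartite graph with three parts of size $h$. If every vertex has the same number of neighbors in each of the two other parts, and this number is at least $(1-\gamma)h$, then the edge set decomposes into triangles.
\end{theorem}

We also use the bounded differences inequality for permutations (see \cite{McD}). If $f$ is a function of a uniformly random permutation of $N$ points, and a transposition changes $f$ by at most $C$, then
\begin{equation}\label{eq:conc}
\Pr(|f-\mathbb{E}f|\geq\lambda)\leq 2\exp\big(-\lambda^2/(2C^2N)\big).
\end{equation}

\begin{lemma}\label{random}
Fix $\delta>0$. Let $H_1,\ldots,H_k$, where $k\leq N$, be edge-disjoint graphs of maximum degree at most $2$ on a common set of $N$ vertices. Let $R$ be a set of $O(N)$ pairs of vertices, and let $\Lambda(y)\subseteq\{1,\ldots,k\}$ be sets with $\sum_y|\Lambda(y)|=O(N)$. Move all the $H_i$ by one uniformly random permutation of the vertices. Then, with probability $1-o(1)$,
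\begin{enumerate}[(i)]
\item every $H_i$ contains at most $\delta N$ pairs from $R$;
\item for every $x$, at most $\delta N$ vertices $y$ satisfy $xy\in H_i$ for some $i\in\Lambda(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each count in (i) has mean $O(1)$, and a transposition changes it by at most $4$. In (ii), condition on which vertex is moved to $x$. The count then has mean at most $\sum_y 2|\Lambda(y)|/(N-1)=O(1)$, and a transposition changes it by at most $2$. Apply \eqref{eq:conc} and the union bound.
\end{proof}

The next three lemmas concern Hamilton cycles. Let $T=\lfloor(n-1)/2\rfloor$. We use the \textit{positive} labels $1,\ldots,T$ and, if $n$ is even, one more label $0$. A labeling of $K_n$ is \textit{complete} if each positive label forms a Hamilton cycle and label $0$, if present, forms a perfect matching.

Let $X\subsetneq V$ with $|X|\geq 2$, and put $j=n-|X|$. A labeling of all edges of $K[X]$ is \textit{admissible} if
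\begin{itemize}
\item each positive label $i$ forms a linear forest on $X$ consisting of $p_i\leq j$ paths, where an isolated vertex counts as a path;
\item for even $n$, label $0$ forms a matching that misses $p_0\leq j$ vertices of $X$.
\end{itemize}
Each path of label $i$ has two \textit{slots} of label $i$, one at each end; for a trivial path both are at the same vertex. Each vertex that misses label $0$ has one slot of label $0$. Thus every vertex of $X$ has exactly $(n-1)-(|X|-1)=j$ slots.

Part (ii) of the next lemma is the embedding theorem of Hilton \cite{Hilton} (see \cite{HR} for even $n$). We prove it by the laminar rounding argument of Nash-Williams \cite{NW}, which lets us forbid some slots.

\begin{lemma}\label{step}
Consider an admissible labeling of $K[X]$.
\begin{enumerate}[(i)]
\item Let $j\geq 2$, let $z\in V\setminus X$, and let $S$ be a set of fewer than $j$ slots. The labeling extends to an admissible labeling of $K[X\cup\{z\}]$ in which each edge $zx$ has the label of a slot at $x$ that is not in $S$.
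\item The labeling extends to a complete labeling. In every such extension, each positive label $i$ has exactly $j-p_i$ edges inside $V\setminus X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Give every slot weight $1/j$. Grouping the slots by vertex gives one laminar family, and grouping them by path and by label gives another. The incidence matrix of the union of two laminar families is totally unimodular. So the weight vector is a convex combination of indicator vectors of sets of slots, each of which meets every group in a number of slots equal to the floor or the ceiling of the weight of the group. Since $S$ has weight less than $1$, one of these sets avoids $S$. It has exactly one slot at each $x\in X$, and we give $zx$ the label of that slot.

The set has at most one slot of each path, and $s_i\leq 2$ slots of each positive label $i$. Hence label $i$ remains a linear forest, now with $p_i+1-s_i$ paths. If $p_i=j$, then $s_i=2$. If $p_i=j-1$, then $s_i\geq\lfloor 2-2/j\rfloor\geq 1$. So in all cases there are at most $j-1$ paths. For even $n$, at most one slot of label $0$ is used, and $p_0\equiv j\pmod 2$. If $p_0=j$, then one such slot is used, and otherwise $p_0\leq j-2$. Either way, label $0$ now misses at most $j-1$ vertices.

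(ii) Apply (i) until $j=1$. Then each positive label is a Hamilton path of $X$, and label $0$ misses exactly one vertex. Join the last vertex to each $x\in X$ with the label of the only slot at $x$. For the second statement, a Hamilton cycle extending label $i$ has $|X|-p_i$ edges inside $X$ and $2p_i$ edges leaving $X$, so it has $j-p_i$ other edges.
\end{proof}

We will also need to prescribe the labels of a matching outside $X$.

\begin{lemma}\label{pairs}
Let $n$ be odd, and consider an admissible labeling of $K[X]$. Let $I$ be a set of labels with $2|I|<j$ and $p_i\leq j-1$ for all $i\in I$. Then the labeling has a complete extension in which $K[V\setminus X]$ contains a matching with one edge of each label in $I$.
\end{lemma}

\begin{proof}
We use induction on $|I|$. For $|I|\leq1$ the statement follows from Lemma \ref{step}(ii). So let $|I|\geq 2$, which gives $j\geq 5$, and fix $a\in I$. We will add two vertices $u,v$ to $X$ so that $uv$ has label $a$.

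Put $\mu_i=j-p_i-1$ for $i\in I$, and $\mu_i=j-p_i$ for $i\notin I$. At an auxiliary point $\infty$ place $\mu_i$ \textit{loops} of label $i$, each with two slots. Now label $i$ has $2j-2$ slots if $i\in I$, and $2j$ slots otherwise. By Lemma \ref{step}(ii) we have $\sum_i(j-p_i)=\binom j2$, so there are $j(j-1)-2|I|$ slots at $\infty$.

Call a set of slots \textit{independent} if it satisfies the following conditions.
\begin{itemize}
\item It contains at most one slot of each loop.
\item For each $i\neq a$, it contains at most four slots of label $i$, and it contains both slots of at most one path of label $i$.
\item It contains at most two slots of label $a$, and at most one slot of each path of label $a$.
\end{itemize}
This defines a matroid, since it is obtained from partition matroids by elongation, truncation and direct sums. Set $D(x)=2$ for $x\in X$ and $D(\infty)=2(j-2)$. We check the condition of Theorem \ref{rado}.

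Let $W\subseteq X\cup\{\infty\}$ and $D(W)=\sum_{w\in W}D(w)$. Let $e_i$ be the number of slots of label $i$ at points of $W$, let $\rho_i$ be the rank of this set of slots, and put $\sigma_i=\rho_i-2e_i/j$. Then
\begin{equation}\label{eq:rado}
\sum_i\rho_i-D(W)=\theta+\sum_i\sigma_i,\qquad\mbox{where } \theta=\frac2j\sum_ie_i-D(W).
\end{equation}
Here $\theta=0$ if $\infty\notin W$, and $\theta=2-4|I|/j>0$ if $\infty\in W$. For $i\neq a$ we have $\rho_i\geq\min\{4,\lceil e_i/2\rceil\}$, so $\sigma_i\geq0$. If $\rho_a\leq1$, then $e_a\leq2\rho_a$, so $\sigma_a\geq 0$ and \eqref{eq:rado} is nonnegative.

Suppose that $\rho_a=2$ and that \eqref{eq:rado} is negative. Since $\sigma_a\geq-2+4/j$, the value of \eqref{eq:rado} is $-1$. As $D(W)$ is even, some $i\neq a$ has $\rho_i\in\{1,3\}$, and then $e_i\leq 2\rho_i$. If $\rho_i=3$, then $\sigma_i\geq 3-12/j$. If $\rho_i=e_i=1$, then $\sigma_i=1-2/j$. If $\rho_i=1$ and $e_i=2$, then the two slots belong to one loop, so $\theta>0$ and $\sigma_i=1-4/j$. In each case $\theta+\sigma_i>1-4/j$. Hence \eqref{eq:rado} is greater than $-1$, a contradiction.

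We can therefore choose an independent set with $D(w)$ slots at each point $w$. It has $2n-4=4(T-1)+2$ elements, so it has exactly four slots of each label $i\neq a$ and two of label $a$. If $s_i$ denotes the number of chosen slots of label $i$ at vertices of $X$, then $s_i\geq4-\mu_i$ for $i\neq a$, and $s_a\geq 2-\mu_a$.

Define two matchings on the chosen slots at vertices of $X$. The first pairs the two slots at each vertex. The second pairs up the slots of each label, leaving at most one unpaired, so that two slots of the same path are paired with each other. The union of two matchings is bipartite, so we can assign each slot to $u$ or $v$ with paired slots assigned differently. For $x\in X$, give $xu$ and $xv$ the labels of the corresponding slots at $x$, and give $uv$ label $a$.

Each label now has maximum degree at most $2$. It has no cycle, because at most one of its paths is extended at both ends, those ends are joined to different new vertices, and no path of label $a$ is extended at both ends. A label $i\neq a$ has $p_i+2-s_i\leq p_i+\mu_i-2$ paths, which is at most $j-2$, and at most $j-3$ if $i\in I$. Label $a$ has $p_a+1-s_a\leq j-2$ paths. So the induction hypothesis applies to $X\cup\{u,v\}$ and $I\setminus\{a\}$.
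\end{proof}

The following lemma produces admissible labelings. Fix the constants
$$\eps=10^{-8},\qquad \eta=\eps^4/100,\qquad \xi=\eta/20 .$$

\begin{lemma}\label{fill}
Fix $L$. Let $U\subseteq X\subseteq V$, where $|U|\leq L$ and $\eps n\leq j=n-|X|\leq2\eps n$. Suppose that some edges of $K[X]$, including all edges of $K[U]$, are labeled so that
\begin{enumerate}[(a)]
\item each positive label forms a linear forest with at most $L$ edges;
\item if $n$ is even, label $0$ forms a perfect matching of $X$;
\item each vertex of $X\setminus U$ is in at most $\xi n$ labeled edges.
\end{enumerate}
Then the labeling extends to an admissible labeling of $K[X]$ with $p_i\leq j-1$ for all $i\geq1$.
\end{lemma}

\begin{proof}
Let $Y=X\setminus U$. First label the remaining edges $uv$ with $u\in U$ and $v\in Y$, one at a time. At most $(|X|-2)/2\leq T-j/2$ labels occur twice at $u$, and $v$ sees at most $\xi n+L$ labels. So we can choose a positive label that $v$ misses and that occurs at most once at $u$. Call the edges labeled so far \textit{fixed}. There are $O(n)$ fixed edges, at most $3L$ with each positive label, and at most $2\xi n$ at each vertex of $Y$.

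Let $s=\lfloor\eta n\rfloor$ and $N=2(T-s)+1$, and call the last $s$ positive labels \textit{spare}. Add $d=N-|Y|$ dummy vertices to $Y$, and note that $0.9\eps n\leq d\leq j$. Take a Hamilton decomposition $H_1,\ldots,H_{T-s}$ of the complete graph on these $N$ vertices, and apply a uniformly random permutation of the vertices. The number of edges of $H_i$ joining two dummy vertices has mean $d(d-1)/(N-1)\geq0.8\eps^2n$. By \eqref{eq:conc} and Lemma \ref{random}, we can choose the permutation so that
\begin{itemize}
\item every $H_i$ has at least $0.7\eps^2n$ edges joining two dummy vertices, and at most $\xi n$ fixed edges;
\item for every $x\in Y$, at most $\xi n$ vertices $y\in Y$ see the label $i$ for which $xy\in H_i$.
\end{itemize}
Give label $i$ to each edge of $H_i$ inside $Y$ that is not fixed and has no end in a fixed edge of label $i$. Label $i$ remains a linear forest. The cycle $H_i$ has at least $|Y|-d+0.7\eps^2n$ edges inside $Y$, and at most $\xi n+12L$ of them do not receive label $i$ in this way. Hence
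\begin{equation}\label{eq:room}
p_i\leq j-0.6\eps^2n\qquad\mbox{ for } 1\leq i\leq T-s .
\end{equation}
The unlabeled edges lie in $Y$, and each vertex is in at most $4\xi n+\xi n$ of them. Give each of them a spare label that both its ends miss. This is possible because $s>2(2\xi n+5\xi n)$.

It remains to reduce the number of paths in the spare labels. Suppose a spare label $a$ has at least $j$ paths, and choose one end from each of $j$ of them. The chosen vertices span $\binom j2\geq0.4\eps^2n^2$ edges. Among these, $O(n)$ are fixed and at most $\eta n^2$ have spare labels. We look for an edge of neither kind whose label $i$ has $p_i<j-1$, and change its label to $a$.

To see that such an edge exists, note that by \eqref{eq:room} a non-spare label with $p_i=j-1$ has already given up at least $0.5\eps^2n$ edges in earlier changes. At most $\eta n^2$ changes have been made. So there are at most $0.02\eps^2n$ such labels, and they have at most $0.02\eps^2n^2$ edges in total. Thus a suitable edge exists. Each change lowers $p_a$ by one, so the process ends with the required labeling.
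\end{proof}

Our last tool concerns perfect matchings. Here $n$ is even, the labels are $1,\ldots,n-1$, and a partial labeling is \textit{proper} if each label forms a matching. Let $\zeta=\min\{\gamma/20,1/1000\}$, with $\gamma$ from Theorem \ref{triangles}.

\begin{lemma}\label{complete}
Fix $L$. Let $U\subseteq V$, where $|U|\leq L$ and $4$ divides $n-|U|$. Consider a proper partial labeling of $K_n$ in which all edges meeting $U$ are labeled, each label is used at most $L$ times, and each vertex outside $U$ is in at most $\zeta n$ labeled edges. Then the labeling extends to a $1$-factorization of $K_n$.
\end{lemma}

\begin{proof}
Split $V\setminus U$ into two parts $A$ and $B$ of the same even size $h$. An edge is \textit{inner} if it lies within $A$ or within $B$, and a \textit{cross} edge if it joins $A$ to $B$. Split the labels into sets $C_0,C_1,C_2$ of sizes $|U|$, $h-1$ and $h$. The labeling will stay proper throughout, so each label is missed by an even number of vertices, all in $A\cup B$. Call a label \textit{balanced} if it is missed by equally many vertices of $A$ and of $B$.

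\smallskip\noindent\textit{Step 1.} Make each label in $C_2$ balanced by giving it to at most $L$ more inner edges. Only $O(n)$ edges are needed, so we can choose them greedily using each vertex at most $\sqrt n+1$ times. Then extend each label in $C_0$ to a perfect matching, by applying Dirac's theorem to the unlabeled edges among the vertices that miss it. Now $O(n)$ edges are labeled, at most $2\zeta n$ at each vertex of $A\cup B$.

\smallskip\noindent\textit{Step 2.} Take $1$-factorizations of $K[A]$ and $K[B]$ indexed by $C_1$, and let $M_i$ be the union of the two matchings with index $i$. An edge of $M_i$ is \textit{lost} if it is labeled or if one of its ends sees $i$. There are $O(n)$ lost edges. By Lemma \ref{random}, applied to $A$ and to $B$, we may assume that each $M_i$ has at most $\zeta n$ lost edges and that each vertex is in at most $2\zeta n+2\zeta n+\zeta n$ lost edges. Give label $i$ to the other edges of $M_i$. Each label in $C_1$ is now missed by at most $2\zeta n$ vertices, each vertex misses at most $5\zeta n$ labels in $C_1$, and there are $O(n)$ such misses in total.

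\smallskip\noindent\textit{Step 3.} While some $i\in C_1$ is missed by two vertices $x$ and $y$, repair it as follows. If $x$ and $y$ are in the same part, remove label $i$ from an edge $uv\in M_i$ in the other part, and give it to $xu$ and $vy$. If $x\in A$ and $y\in B$, remove label $i$ from an edge $uv\in M_i$ in $B$ and an edge $u'v'\in M_i$ in $A$, and give it to $xu$, $vu'$ and $v'y$. We require that the new cross edges were unlabeled, and that each of $u,v,u',v'$ has played such a role fewer than $\sqrt n$ times before.

There are $O(n)$ repairs, so the last requirement excludes $O(\sqrt n)$ vertices. At all times each vertex is in at most $8\zeta n$ labeled cross edges, and $M_i$ has at least $h/2-2\zeta n$ edges of label $i$ in each part. Since $h/2-2\zeta n>16\zeta n+O(\sqrt n)$, the repairs can be made. Afterwards each label in $C_0\cup C_1$ is a perfect matching of $K_n$.

\smallskip\noindent\textit{Step 4.} There are $O(n)$ unlabeled inner edges, at most $6\zeta n$ at each vertex. At every vertex, the number of unlabeled edges equals the number of missed labels. Sum this over $A$ and over $B$. Since all labels are balanced, $A$ and $B$ contain the same number of unlabeled inner edges. Pair the edges in $A$ with those in $B$. Give each pair a common label from $C_2$ that is missed by all four ends and has been used for fewer than $\sqrt n$ earlier pairs. At most $32\zeta n+O(\sqrt n)<h$ labels are excluded, so this is possible, and all labels stay balanced.

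\smallskip\noindent\textit{Step 5.} Form a tripartite graph with parts $A,B,C_2$. Its edges are the unlabeled cross edges and the pairs $vi$ such that $v$ misses $i$. Each vertex of $A\cup B$ has equally many neighbors in the two other parts, and at least $h-8\zeta n\geq(1-\gamma)h$ in each. Each label in $C_2$ is balanced, and has $h-O(\sqrt n)$ neighbors in each of $A$ and $B$. Take a triangle decomposition from Theorem \ref{triangles}, and for each triangle $xyi$ give $xy$ label $i$. This completes the $1$-factorization.
\end{proof}

\section{Proof of Theorem \ref{ham}}\label{proof-ham}

\begin{proof}[Proof of Theorem \ref{ham}]
The excess is at most $T-1$ if $n$ is odd, and at most $T$ if $n$ is even. Say that a labeling \textit{separates} the classes if no two edges of one class have the same positive label. We need a complete labeling that separates the classes.

We may assume that there is a class. Let $Q$ be a largest one. Then $|Q|\leq T$ for odd $n$, and $|Q|\leq T+1$ for even $n$. Moreover $|E(G)|\leq 2T<n$, every class other than $Q$ has at most $T/2+1$ edges, and
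\begin{equation}\label{eq:few}
\mbox{any $b$ classes have at most $T+b$ edges in total.}
\end{equation}
Call a vertex \textit{good} if it is in no edge of a large class and in at most one edge of each small class.

\begin{claim}\label{dichotomy}
If there are fewer than $n/100$ good vertices, then $G$ has maximum degree at most $0.33n$, and at least $0.22n$ components of $G$ are single edges.
\end{claim}

\begin{proof}
Let $\alpha$ and $\beta$ be as in \eqref{eq:sizes}, so $\alpha+\beta\leq n/2$. The number $\nu$ of vertices covered by large classes satisfies $\nu\leq2.02\alpha\leq1.01n-2.02\beta$. A class with $g$ edges has at most $1.5(g-1)$ vertices of degree at least $2$, since it has at most one if $g=2$ and at most $g$ in general. Hence
$$0.99n<\nu+1.5\beta\leq1.01n-0.52\beta .$$
This gives $\beta<0.04n$ and $\nu>0.93n$, and then $|E(G)|\leq0.545n$ by \eqref{eq:sizes}. Let $\kappa$ be the number of single-edge components. A connected graph with $e\geq2$ edges has at most $1.5e$ vertices, so $0.93n\leq2\kappa+1.5(0.545n-\kappa)$. Thus $\kappa\geq0.22n$, and every degree is at most $|E(G)|-\kappa+1\leq0.33n$.
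\end{proof}

Fix an integer $j\equiv n\pmod2$ with $\eps n\leq j\leq2\eps n$. We choose a set $Z$ of $j$ vertices, whose edges will be labeled last, and a set $U_0\subseteq V\setminus Z$ of bounded size. There are three cases.

\begin{description}
\item Case 1: There are at least $n/100$ good vertices. At least $n/200$ of them have degree at most $400$ in $G$. Each of these shares a class with fewer than $80000$ other vertices. So we can greedily choose $Z$ among them such that no class meets two vertices of $Z$. Then $Z$ is independent in $G$, and each class has at most one edge meeting $Z$. Fix $Z_0\subseteq Z$ with $|Z_0|=80000$. Let $U_0$ be the set of vertices outside $Z$ that are covered by the classes meeting $Z_0$.

\item Case 2: There are fewer than $n/100$ good vertices, and $n$ is even. Let $Z$ consist of the vertices of $j/2$ single-edge components of $G$, and let $U_0=\emptyset$.

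\item Case 3: There are fewer than $n/100$ good vertices, and $n$ is odd. Put $k=T-|Q|$. At least $2k+1$ vertices are not covered by $Q$. The other classes contribute at most $k$ to the excess, so they have at most $2k$ edges. Hence some vertex $z_0$ not covered by $Q$ has degree at most $1$ in $G$. Let $Z$ consist of $z_0$ and the vertices of $(j-1)/2$ single-edge components not containing $z_0$. Let $U_0$ be the set of neighbors of $z_0$ in $G$.
\end{description}

Let $X=V\setminus Z$. Let $U\subseteq X$ be the union of $U_0$ and the set of vertices of degree more than $\xi n/2$ in $G$. Then $|U|=O(1)$.

\begin{claim}\label{seed}
There is a partial labeling of $K[X]$ that separates the classes and has the following properties.
\begin{enumerate}[(i)]
\item All edges of $K[U]$ and all edges of $G$ inside $X$ are labeled.
\item Each positive label forms a linear forest with $O(1)$ edges. If $n$ is even, label $0$ forms a perfect matching of $X$.
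\item Each vertex of $X$ is in $O(1)$ labeled edges that do not belong to $G$.
\item In Case 1, each positive label used in $K[U]$ occurs twice at every vertex of $U$.
\end{enumerate}
\end{claim}

\begin{proof}
If $n$ is even, give label $0$ to a perfect matching of $X$, chosen to contain an edge of $Q$ if $Q$ has an edge inside $X$. At most $T$ edges of $Q$ inside $X$ are unlabeled, and we give them distinct positive labels. Next label the rest of $K[U]$ so that no positive label is used twice in $K[U]$. So far the classes are separated, and each positive label has at most two edges.

In Case 1, consider each $w\in U$ and each positive label $i$ used in $K[U]$. While $i$ occurs less than twice at $w$, give it to an unlabeled edge $wv$ such that $v\in X\setminus U$ misses $i$, and $wv$ is not in a class that already has an edge of label $i$. This is done $O(1)$ times in total. By \eqref{eq:few}, the class $Q$ and the classes with an edge of label $i$ exclude at most $T+O(1)$ choices of $v$. The other conditions exclude $O(1)$ choices. Since $|X\setminus U|\geq0.99n$, a suitable $v$ exists.

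Finally, label the remaining edges of $G$ inside $X$ class by class, in order of non-increasing class size. Let $xy$ be such an edge, in a class $\Gamma\neq Q$ of size $g$, where $y\notin U$. We choose a positive label that
\begin{itemize}
\item is missed by $y$, and has been used fewer than $1/\xi$ times in this final stage;
\item is not yet used on $\Gamma$, and occurs at most once at $x$.
\end{itemize}
The first condition excludes at most $2\xi n$ labels. If $g\leq j/4$, the second excludes at most $j/4+(|X|-2)/2\leq T-j/4$ labels, and $j/4>2\xi n$.

If $g>j/4$, then only $O(1)$ classes have size at least $g$. By \eqref{eq:few} and the order of the classes, at most $T-g+O(1)$ edges outside $\Gamma$ have positive labels. A label that occurs twice at $x$ and is not used on $\Gamma$ accounts for two of these edges. So the second condition excludes at most $g+(T-g)/2+O(1)\leq3T/4+O(1)$ labels.

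In both situations a label is available. Apart from the first two edges of a label, every edge received its label when one of its ends missed that label, so we obtain linear forests.
\end{proof}

By (iii) and the choice of $U$, each vertex of $X\setminus U$ is in at most $\xi n/2+O(1)$ labeled edges. We now finish each case.

\begin{description}
\item Case 1: Extend the labeling by Lemma \ref{fill}. Add the vertices of $Z\setminus Z_0$ one at a time by Lemma \ref{step}(i). When adding $z$, forbid, for each edge $zw$ of $G$, the slots at $w$ whose positive labels are used on the class of $zw$. At most $400\cdot99\cdot2<80000$ slots are forbidden, while more than $80000$ vertices remain to be added, so the lemma applies. Then complete the labeling by Lemma \ref{step}(ii). If $zw\in E(G)$ with $z\in Z_0$, then $w\in U$ and all other edges of the class of $zw$ lie in $K[U]$. By (iv), their positive labels already occurred twice at $w$, so $zw$ receives none of them. Hence the classes are separated.

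\item Case 2: Complete the labeling by Lemmas \ref{fill} and \ref{step}(ii). Label $0$ is a perfect matching of $X$, so it also forms a perfect matching of $Z$. Apply a permutation of $Z$ to the labeling so that this matching consists of the chosen single-edge components. No other edge of $G$ meets $Z$, so the classes are separated.

\item Case 3: Assign distinct labels to the $(j-1)/2$ edges of $G$ inside $Z$, keeping the classes separated. To do so, treat the edges of $Q$ first, using $|Q|\leq T$. For each of the other edges, at most $j+T/2+1<T$ labels are excluded. Let $I$ be the set of assigned labels.

Suppose $z_0$ is in an edge $z_0w$ of $G$, with class $\Gamma\neq Q$. The other edges of $\Gamma$ have at most $T/2$ labels. For each such label $i$, give $i$ to unlabeled edges $wv$, where $v\in X\setminus U$ misses $i$, until $i$ occurs twice at $w$. This is possible because, by Claim \ref{dichotomy}, at most $0.33n+T+O(1)<0.9n$ edges at $w$ are ever labeled. These new edges are not in $G$. Each label gains at most two edges, and each vertex of $X\setminus U$ gains at most one.

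Now apply Lemma \ref{fill} to the labeling of $K[X]$, and then Lemma \ref{pairs} with the set $I$. We obtain a complete labeling in which $Z$ contains a matching with one edge of each label in $I$. Apply a permutation of $Z$ to the labeling so that the edges of $G$ inside $Z$ get their assigned labels. The only other edge of $G$ that can meet $Z$ is $z_0w$, and it has no label used elsewhere on $\Gamma$. Hence the classes are separated.
\end{description}
In every case the $T$ positive labels give edge-disjoint rainbow Hamilton cycles.
\end{proof}

\section{Proof of Theorem \ref{fact}}\label{proof-fact}

\begin{proof}[Proof of Theorem \ref{fact}]
By Lemma \ref{lower}(iii), it suffices to consider a coloring of excess at most $n-3$ that is not exceptional. We may assume that there is a class, and we let $Q$ be a largest one. Then $|Q|\leq n-2$, every other class has at most $n/2$ edges, and $|E(G)|\leq2n$.

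Let $U$ contain all vertices of degree more than $\zeta n/2$ in $G$, together with up to four more vertices chosen so that $U\neq\emptyset$ and $4$ divides $n-|U|$. Then $|U|=O(1)$. We will label the edges of $G$ and the edges meeting $U$, and no others. So a vertex outside $U$ will be in at most $\zeta n$ labeled edges. Call a partial labeling of these edges \textit{valid} if it is proper, no two edges of one class have the same label, and each label is used $O(1)$ times. By Lemma \ref{complete}, it is enough to find a valid labeling of all of them.

\begin{claim}\label{start}
There is a valid labeling in which all edges of $K[U]$ and of the large classes are labeled, and each vertex of $U$ is in either no unlabeled edge or at least $n/20$ unlabeled edges.
\end{claim}

\begin{proof}
We distinguish two cases.
\begin{description}
\item Case 1: Some vertex $x$ is in at least $0.9n$ edges of large classes. Then $x\in U$. In \eqref{eq:sizes} we have $\alpha\geq0.89n$ and $\beta\leq0.11n$, so $|E(G)|\leq1.12n$. Thus at most $0.22n$ edges of $G$ avoid $x$.

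Give the $n-1$ edges at $x$ distinct labels. Let $r$ be the number of these edges that are not in $Q$. Then $r$ labels are not yet used on $Q$, and at most $r-1$ edges of $Q$ avoid $x$. We want to give these edges distinct labels among the $r$, so that $vv'$ gets neither the label of $xv$ nor that of $xv'$. Two different edges have at most one forbidden label in common, so Hall's condition holds for every set of at least two edges. It fails for a single edge $vv'$ only if $r=2$ and the two edges at $x$ outside $Q$ are $xv$ and $xv'$. In that event $Q$ is the disjoint union of $K_{1,n-3}$ and an edge. It then accounts for the whole excess, and the coloring is exceptional. So the required labels exist.

Next give each remaining edge $vv'$ of $G$ or $K[U]$ a label that is used on no edge avoiding $x$, on no edge of its class, and on neither $xv$ nor $xv'$. At most $0.22n+n/2+O(1)$ labels are excluded. In the end each label is used at most twice, and each vertex of $U\setminus\{x\}$ is in at least $0.7n$ unlabeled edges.

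\item Case 2: Every vertex is in fewer than $0.9n$ edges of large classes. We will label only $K[U]$ and the large classes, so each vertex of $U$ will keep at least $n/20$ unlabeled edges. First give the edges of $K[U]$ distinct labels.

If $Q$ is large, we label its remaining edges by Hall's theorem. There are more labels not yet used on $Q$ than unlabeled edges of $Q$. Such a label is forbidden for an edge only if it is used on an adjacent edge of $K[U]$. Let $S$ be a nonempty set of unlabeled edges of $Q$. If at most one label is forbidden for all edges of $S$, then Hall's condition holds for $S$. Otherwise two edges of $K[U]$ are adjacent to every edge of $S$. An edge of $S$ has at most one end in $U$, so all edges of $S$ contain the common end of these two edges. Then $|S|<0.9n$, while every edge of $S$ has $n-O(1)$ allowed labels. So Hall's condition holds again.

Now treat the other large classes $\Gamma$ one at a time. Let $g=|\Gamma|\leq n/2$. For $u\in U$, let $d(u)$ be the number of labeled edges at $u$ before we start on $\Gamma$, and choose $x\in U$ with $d(x)$ largest. By \eqref{eq:sizes}, for $u\in U\setminus\{x\}$,
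$$2d(u)\leq d(u)+d(x)\leq1.01n-g+O(1).$$
Label the remaining edges of $\Gamma$ greedily, starting with those at $x$. Each edge gets a label that both its ends miss, that is not used on $\Gamma$, and that has been used fewer than $100$ times. The last condition excludes at most $0.02n$ labels, and an end outside $U$ excludes at most $\zeta n$. For an edge at $x$, the end $x$ and the class $\Gamma$ together exclude at most $0.9n+O(1)$ labels. For an edge at $u\in U\setminus\{x\}$, the end $u$ and the class $\Gamma$ together exclude at most $g+d(u)\leq0.755n+O(1)$ labels. For an edge avoiding $U$, the class excludes at most $n/2$ labels. So a label is always available.\qedhere
\end{description}
\end{proof}

Start with the labeling from Claim \ref{start}, and consider in turn each $u\in U$ that is in an unlabeled edge. These edges all lead to $V\setminus U$. Their number is at least $n/20$ and equals the number of labels that $u$ misses. Form a bipartite graph between the edges and these labels, joining $uv$ to $i$ if $v$ misses $i$ and the class of $uv$, if any, has no edge of label $i$.

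The unlabeled edges lie in no large class, and each label is used $O(1)$ times. So in this bipartite graph each edge $uv$ has at most $\zeta n+100$ non-neighbors, and each label has $O(1)$ non-neighbors. Both numbers are less than $n/40$, so there is a perfect matching, and we use it to label the edges at $u$. The labeling stays valid, since each label gains at most one edge for each $u\in U$.

The edges of $G$ that are still unlabeled avoid $U$ and lie in small classes. Give each of them a label that both its ends miss, that is not used on its class, and that has been used fewer than $100$ times in this last step. At most $2\zeta n+100+0.02n$ labels are excluded. We obtain the valid labeling we need, and Lemma \ref{complete} extends it to a $1$-factorization. Each of its matchings has at most one edge of each class, and is therefore rainbow.
\end{proof}

\section{Derivation of $c(n,t)$ and $m(n,t)$}\label{derivation}

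If $K_n$ has no $t$ edge-disjoint subgraphs of the required type, then all $\binom n2$ edges may get different colors. So we only consider the remaining values of $t$.

\begin{proof}[Proof of Theorem \ref{cycles}]
Let $1\leq t\leq T=\lfloor(n-1)/2\rfloor$. A coloring with more than $\binom{n-1}{2}+t$ colors has excess at most
$$n-2-t=(n-2-T)+(T-t).$$
By Theorem \ref{ham} and Lemma \ref{recolor}, it has $t$ edge-disjoint rainbow Hamilton cycles. The lower bound is Lemma \ref{lower}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{matchings}]
Since $\binom n2-(n-3)=\binom{n-2}{2}+n$, Theorem \ref{fact} gives the value of $m(n,n-1)$, and shows that the exceptional colorings are the only extremal ones.

We next show that a coloring of excess at most $n-2$ has $n-2$ edge-disjoint rainbow perfect matchings. It suffices to give a new color to at most one edge so that the result has excess at most $n-3$ and is not exceptional. We can then apply Theorem \ref{fact} and discard one matching.

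This is clear if the excess is at most $n-3$. If the excess is $n-2$, recolor an edge $e$ of some class. Suppose the result is exceptional, with star $S$ and single edge $f$. Then recolor $f$ instead of $e$. This leaves either two classes or the single class $S\cup\{e\}$. The only edge disjoint from $S$ is $f$, and $e\neq f$, so this coloring is not exceptional.

Now let $2\leq t\leq n-2$. A coloring with more than $\binom{n-2}{2}+t$ colors has excess at most
$$2n-4-t=(n-2)+(n-2-t).$$
By Lemma \ref{recolor}, it has $t$ edge-disjoint rainbow perfect matchings. The lower bound is Lemma \ref{lower}(ii).
\end{proof}

\begin{remark}
Jahanbekam and West \cite{JW} proved that $r(2t,t)=\binom{2t}{2}-t$. For large $t$ the spanning trees in this result can be taken to be paths. Indeed, given a coloring of $K_{2t}$ with excess at most $t-1$, add a vertex whose edges have distinct new colors, apply Theorem \ref{ham}, and delete that vertex again.
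\end{remark}

\begin{remark}
Our proofs need $n\geq n_0$ for a constant $n_0$ that we have not computed. For $n<n_0$, a finite number of pairs $(n,t)$ outside the ranges of \cite{JW} remain undecided.
\end{remark}

\end{document}
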